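\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate{label=\textup{(\roman*)}, noitemsep}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{gmt}{Grid Minor Theorem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newenvironment{proofclaim}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lozenge$}}
  {\end{proof}}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\fv}{fv}
\DeclareMathOperator{\had}{had}
\DeclareMathOperator{\torso}{torso}
\newcommand{\p}{\mathrm{p}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
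\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title[Obstructions for torso parameters]{A short proof of the excluded-minor characterizations of torso parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An annotated graph $(G,S)$ consists of a graph $G$ and a set $S$ of its vertices. Every graph parameter has a torso version, which measures the complexity of $G$ as seen from $S$. For seven classical parameters, Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis characterized the minor-closed classes of annotated graphs on which the torso version is bounded. They take four cases from the literature and give separate arguments for the other three. We give a short proof of all seven cases from Menger's theorem and the ordinary Grid Minor Theorem. A single contraction argument handles treewidth and the Hadwiger number together. The other cases follow by packing connected sets and inspecting the quotient graph. For $2$-treedepth, this also replaces an exponential bound by a polynomial one.
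\end{abstract}

\maketitle

\section{Introduction}

Many width parameters are governed by one family of minors: treewidth by planar graphs, pathwidth by forests, and treedepth by paths. In applications a graph often comes with terminals, and only its structure relative to the terminals matters. This happens in the \textsc{Steiner Tree} algorithm of Jansen and Swennenhuis~\cite{JS} and in the layered decompositions of Hodor, La, Micek, and Rambaud~\cite{HLMR}. Torso parameters are designed for this setting.

An \emph{annotated graph} $(G,S)$ consists of a graph $G$ and a set $S\subseteq V(G)$. For $S'\subseteq V(G)$, the graph $\torso_G(S')$ is obtained from $G[S']$ by turning the neighborhood of each component of $G-S'$ into a clique. Thus two vertices of $S'$ are adjacent in the torso when some path of $G$ joins them and has no other vertex in $S'$. A graph parameter $\p$ extends to annotated graphs by
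\[
\p(G,S)=\min\{\p(\torso_G(S'))\mid S\subseteq S'\subseteq V(G)\}.
\]

A \emph{model} of $H$ in $G$ is a family $(B_x\mid x\in V(H))$ of disjoint connected sets of vertices, called \emph{branch sets}, with an edge between $B_x$ and $B_y$ whenever $xy\in E(H)$. We say that $(H,T)$ is a \emph{minor} of $(G,S)$ if there is such a model in which $B_x$ meets $S$ for all $x\in T$. When $T=V(H)$, the model and the minor $H$ are called \emph{$S$-rooted}. A class of annotated graphs is \emph{minor-closed} if it contains all minors of its members.

We consider the vertex cover number $\vc$, treedepth $\td$, pathwidth $\pw$, treewidth $\tw$, $2$-treedepth $\td_2$, the feedback vertex number $\fv$, and the Hadwiger number $\had$. The families $\calF_{\vc}$, $\calF_{\td}$, $\calF_{\pw}$, $\calF_{\fv}$, and $\calF_{\had}$ consist of the pairs $(H,V(H))$ where $H$ is, respectively, a matching, a path, a forest, a disjoint union of triangles, and a complete graph. The family $\calF_{\tw}$ consists of the pairs $(H,T)$ where $H$ is a plane graph with all of $T$ on its outer face. The family $\calF_{\td_2}$ consists of the pairs $(L_k,T_k)$, where the \emph{ladder} $L_k$ is the $2\times k$ grid and $T_k$ is one of its two rows. We give a new proof of the following theorem of Dumas, Hodor, Mazur, Micek, Rambaud, and Stamoulis.

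\begin{theorem}[{\cite[Theorem~1]{DHMMRS}}]\label{thm:main}
Let $\p\in\{\vc,\td,\pw,\tw,\td_2,\fv,\had\}$ and let $\calC$ be a minor-closed class of annotated graphs. Then $\p$ is bounded on $\calC$ if and only if some member of $\calF_\p$ is not in $\calC$.
\end{theorem}

The proof in~\cite{DHMMRS} draws on several sources. The vertex cover case is a theorem of Gallai~\cite{Gallai}. The treedepth and pathwidth cases are from~\cite{HLMR}; see also~\cite{CHJM}. The treewidth case, also from~\cite{HLMR}, combines a duality theorem for annotated tangles, the tangle form of the Grid Minor Theorem, and the rooted grid theorem of Marx, Seymour, and Wollan~\cite{MSW}. The other three cases are proved in~\cite{DHMMRS}. There, the Hadwiger number requires an induction on clique models that use virtual edges, following~\cite{GM13,revisited}. The longest argument is the one for $2$-treedepth, which untangles connected subgraphs along two paths by a nested induction and the Erd\H{o}s--Szekeres theorem.

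We use none of these results. Apart from textbook facts, we assume only the ordinary Grid Minor Theorem, which is itself a special case of Theorem~\ref{thm:main}. Table~\ref{tab} lists what we prove. For $\vc$, $\td$, $\pw$, and $\had$, the earlier papers give better bounds than ours; this does not affect Theorem~\ref{thm:main}. For $\td_2$ our bound is polynomial in $k$, while the recursion in~\cite{DHMMRS} is at least exponential.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|c}
$\p$ & Excluded minor & Bound on $\p(G,S)$ & Theorem\\ \hline
$\tw$ & $k\times k$ grid, top row annotated & $f_\boxplus(32k^3)$ & \ref{thm:tw}\\
$\had$ & rooted $K_k$ & $4k-1$ & \ref{thm:had}\\
$\vc$ & rooted matching with $k$ edges & $(k-1)w$ & \ref{thm:vc}\\
$\td$ & rooted path on $k$ vertices & $(k-1)w$ & \ref{thm:td}\\
$\pw$ & rooted binary tree with $k$ levels & $2(k-1)w(w+2)$ & \ref{thm:pw}\\
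$\td_2$ & $(L_k,T_k)$ with $k\geq2$ & $4(k-1)^2w+2$ & \ref{thm:td2}\\
$\fv$ & $k$ disjoint rooted triangles & $(k-1)w$ & \ref{thm:fv}
\end{tabular}
\medskip
\caption{Here $f_\boxplus$ is the function from the Grid Minor Theorem, and $w$ is any positive integer with $\tw(G,S)<w$.}\label{tab}
\end{table}

\subsection{Outline of the proof}
For treewidth and the Hadwiger number, we contract edges for as long as the torso parameter stays large. In the resulting graph, a small cut cannot separate a large grid or clique minor from $S$, because one more edge could be contracted behind the cut (Lemma~\ref{lem:link}). A shortest linkage from $S$ to the minor meets few branch sets, and one more use of Menger's theorem roots an untouched part of it (Lemma~\ref{lem:root}).

In the other five cases the torso treewidth is then bounded, so connected sets meeting $S$ can be either packed or hit. This gives $\vc$ and $\fv$. For $\td$, $\pw$, and $\td_2$, we partition the graph into connected parts on which the parameter is still large. If the quotient is not a path, induction applies directly. If it is a path, then for pathwidth we obtain a path decomposition. For $2$-treedepth we obtain a ladder, since the directed form of Menger's theorem provides two disjoint paths that never return to an earlier part (Lemma~\ref{lem:forward}).

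\subsection{Other related results}
Several ideas below are borrowed, although we include their proofs. The observations of Section~\ref{sec:prelim}, the lower bounds, Lemmas~\ref{lem:helly}, \ref{lem:block}, and~\ref{lem:forest}, and the deduction of Theorem~\ref{thm:fv} are essentially in~\cite{DHMMRS,HLMR}. Lemma~\ref{lem:split} is a form of an argument used for treedepth in~\cite{CNP,DHMMRS}. Extending a ladder by one rung at two prescribed vertices is due to Huynh, Joret, Micek, Seweryn, and Wollan~\cite{HJMSW}. Growing a binary tree from a prescribed vertex, with a path-like structure as the alternative, is due to Groenland, Joret, Nadara, and Walczak~\cite{GJNW}. Lemma~\ref{lem:link} combines two known devices: contracting an edge behind an extremal cut~\cite{GM13,MSW}, and moving a bag to a cut along disjoint paths~\cite{BD}. Other proofs for treewidth and the Hadwiger number, which allow several annotated sets, were given by Protopapas, Thilikos, and Wiederrecht~\cite{PTW}.

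\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A set $U\subseteq V(G)$ is \emph{connected} if it is nonempty and $G[U]$ is connected. We identify components with their vertex sets. We write $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $G\cup\binom U2$ for the graph obtained by making $U$ a clique. Two sets \emph{touch} if they intersect or are joined by an edge.

An \emph{$X$--$Y$ path} meets $X$ exactly in its first vertex and $Y$ exactly in its last. Menger's theorem says that a graph or digraph has $r$ disjoint $X$--$Y$ paths unless a set of fewer than $r$ vertices meets all such paths. We also use the Helly property of subtrees: any family of subtrees of a tree either has $m$ disjoint members or can be hit by at most $m-1$ nodes. See~\cite{Diestel} for background.

In a connected graph, a nonempty family of disjoint connected sets can be \emph{grown} into a partition of the vertex set into connected sets: repeatedly add an uncovered vertex to a set containing one of its neighbors. The \emph{quotient} of such a partition is obtained by contracting each part to a vertex. A contracted set is annotated if it meets $S$.

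The seven parameters are defined in Section~\ref{sec:main}. On ordinary graphs, all of them are minor-monotone. Deleting a vertex lowers each of $\vc$, $\fv$, $\td$, $\pw$, and $\td_2$ by at most one, and each of the last three is the maximum of its values on the components. We now transfer these standard facts to torsos. Given $S'\subseteq V(G)$, call $U\cap S'$ the \emph{trace} of $U$.

\begin{obs}\label{obs:trace}
The trace of a connected set of $G$ is empty or connected in $\torso_G(S')$. If two connected sets touch and have nonempty traces, then their traces touch in $\torso_G(S')$.
\end{obs}

\begin{proof}
A path of $G$ with both ends in $S'$ is cut by its vertices in $S'$ into pieces, each giving an edge of the torso. For the second statement, apply the first to the union of the two sets.
\end{proof}

\begin{obs}\label{obs:minor}
If $\p$ is minor-monotone and $(H,T)$ is a minor of $(G,S)$, then $\p(H,T)\leq\p(G,S)$.
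\end{obs}

\begin{proof}
Fix a model witnessing the minor and a set $S'\supseteq S$. Let $T'\supseteq T$ be the set of vertices of $H$ whose branch sets meet $S'$. By Observation~\ref{obs:trace}, the traces of these branch sets form a model of $\torso_H(T')$ in $\torso_G(S')$.
\end{proof}

We use Observation~\ref{obs:minor} freely. When $(G,S)$ is fixed, we write $\p[U]$ for $\p(G[U],S\cap U)$.

\begin{obs}\label{obs:delete}
Let $(G,S)$ be an annotated graph and let $Z\subseteq V(G)$.
\begin{enumerate}
\item If $\p\in\{\vc,\fv,\td,\pw,\td_2\}$, then $\p(G,S)\leq\p(G-Z,S\setminus Z)+|Z|$.
\item If $\p\in\{\td,\pw,\td_2\}$ and $G$ is nonnull, then $\p(G,S)$ is the maximum of $\p[C]$ over the components $C$ of $G$.
\end{enumerate}
\end{obs}

\begin{proof}
For $S'\subseteq V(G)\setminus Z$ we have $\torso_G(S'\cup Z)-Z=\torso_{G-Z}(S')$. The torsos of $G$ are the disjoint unions of torsos of its components.
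\end{proof}

\section{Obstructions for the seven parameters}\label{sec:main}

We treat the parameters in turn and deduce Theorem~\ref{thm:main} at the end. Throughout, $(G,S)$ is an annotated graph and $d,k,m,r,w$ are positive integers.

\subsection{Treewidth and Hadwiger number}

A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices of $G$ to each node of a tree. Every edge must lie in a bag, and the nodes whose bags contain any given vertex must form a nonempty subtree. The \emph{width} is the largest size of a bag minus one, and $\tw(G)$ is the least possible width. The number $\had(G)$ is the largest order of a complete minor of $G$. Let $\boxplus_n$ be the $n\times n$ grid and let $R_n$ be its top row.

\begin{gmt}[Robertson and Seymour~\cite{GM5}]
There is a function $f_\boxplus\colon\mathbb N\to\mathbb N$ such that every graph of treewidth greater than $f_\boxplus(n)$ has $\boxplus_n$ as a minor.
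\end{gmt}

Chekuri and Chuzhoy~\cite{CC} showed that $f_\boxplus$ can be taken to be a polynomial.

\begin{theorem}\label{thm:tw}
If $\tw(G,S)>f_\boxplus(32k^3)$, then $(\boxplus_k,R_k)$ is a minor of $(G,S)$.
\end{theorem}

\begin{theorem}\label{thm:had}
If $\had(G,S)\geq4k$, then $K_k$ is an $S$-rooted minor of $G$.
\end{theorem}

A \emph{bramble} is a family of pairwise touching connected sets. A \emph{cover} of it is a set meeting every member, and its \emph{order} is the least size of a cover. In a tree decomposition, the nodes whose bags meet a connected set form a subtree, and touching sets give intersecting subtrees. By the Helly property, every bramble is therefore covered by some bag.

\begin{lemma}\label{lem:link}
Let $\p\in\{\tw,\had\}$. Suppose that $\p(G,S)\geq w$, and that $\p(G/e,S)<w$ for every edge $e$ of $G-S$. Let $\calB$ be a bramble of order at least $2r$ in $G$. If $\p=\had$, assume that $\calB$ consists of the branch sets of a model of $K_w$. Then $G$ has $r$ disjoint $S$--$Y$ paths for every cover $Y$ of $\calB$.
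\end{lemma}

\begin{proof}
Suppose not. By Menger's theorem, deleting fewer than $r$ vertices destroys all $S$--$Y$ paths. Some member of $\calB$ avoids these vertices. The component containing it meets $Y$, and so avoids $S$. We may therefore choose an inclusion-minimal connected set $C\subseteq V(G)\setminus S$ that contains a member of $\calB$ and has $|N(C)|<r$. Put $X=N(C)$. Since the members of $\calB$ are connected and touch each other,
\begin{equation}\label{eq:inside}
\text{every member of $\calB$ that avoids $X$ is contained in $C$.}
\end{equation}
As $X\cup C$ is a cover, we have $|C|\geq2$. Choose an edge $e$ of $G[C]$; if possible, choose it inside a member of $\calB$ contained in $C$. Let $G'=G/e$. We use the same names for sets of vertices of $G$ and for their images in $G'$.

\begin{claim}
Some set $K\subseteq V(G')$ meets all members of $\calB$ contained in $C$ and satisfies $\p\big(G'\cup\binom K2,S\big)<w$.
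\end{claim}

\begin{proofclaim}
Choose $S'\supseteq S$ with $\p(\torso_{G'}(S'))<w$. If some member of $\calB$ avoids $S'$, then it lies in a component $D$ of $G'-S'$. The set $K=D\cup N_{G'}(D)$ covers $\calB$, and making it a clique does not change the torso on $S'$.

Otherwise, by Observation~\ref{obs:trace}, the traces of the members form a bramble in the torso. If $\p=\tw$, let $K$ be a bag that covers this bramble in an optimal tree decomposition of the torso. The same decomposition works after $K$ is made a clique. If $\p=\had$, then $e$ does not lie inside a member of $\calB$, since otherwise the traces would form a model of $K_w$ in the torso. By the choice of $e$, the members contained in $C$ are single vertices. Their union $K$ is already a clique.
\end{proofclaim}

\begin{claim}
There are $|X|$ disjoint $X$--$(K\cap C)$ paths in $G'[C\cup X]$.
\end{claim}

\begin{proofclaim}
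Otherwise a set $Z$ with $|Z|<|X|$ meets all such paths. Its preimage $\widehat Z$ in $G$ has at most $|X|<r$ vertices. Some $B\in\calB$ avoids $X\cup\widehat Z$, and $B\subseteq C$ by~\eqref{eq:inside}. Let $C'$ be the component of $G[C]-\widehat Z$ containing $B$. The image of $C'$ is connected, avoids $Z$, and meets $K$. Hence $C'$ has no neighbor in the nonempty set $X\setminus Z$. It follows that $C'\neq C$ and $N(C')\subseteq\widehat Z$, contrary to the minimality of $C$.
\end{proofclaim}

Let $G^-=(G-C)\cup\binom X2=\torso_G(V(G)\setminus C)$. Every torso of $G^-$ is a torso of $G$ on the same set, so $\p(G,S)\leq\p(G^-,S)$. Contracting the paths of the second claim onto $X$ shows that $(G^-,S)$ is a minor of $\big(G'\cup\binom K2,S\big)$. The first claim now gives $\p(G,S)<w$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:root}
Let $(B_x\mid x\in V(H))$ be a model of $H$ in $G$. Suppose that $r$ disjoint paths start in $S$ and end in distinct branch sets. Then there is a set $I\subseteq V(H)$ of size $r$ with the following property. For every $J\subseteq V(H)\setminus I$ and any $2k$ disjoint $I$--$J$ paths in $H$, there is a set $T$ of $k$ of their ends in $J$ such that $(H[J],T)$ is a minor of $(G,S)$.
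\end{lemma}

\begin{proof}
Choose the $r$ paths with minimum total length, and write them as $(P_x\mid x\in I)$, where $P_x$ ends in $B_x$. None of them meets a branch set $B_y$ with $y\notin I$, since it could be stopped there.

Given $J$ and the $2k$ paths, contract $B_y$ to a vertex $y$ for each $y\in J$. If one of the $2k$ paths runs from $x\in I$ to $y\in J$, then its branch sets contain a path $Q_x$ from the end of $P_x$ to $y$. The paths $Q_x$ are disjoint. Thus the $2k$ connected graphs $P_x\cup Q_x$ each join $S$ to $J$, and no vertex lies in more than two of them. At least $k$ vertices are needed to hit them all. By Menger's theorem, their union contains $k$ disjoint paths that start in $S\setminus\bigcup_{y\in J}B_y$ and meet $J$ only in their last vertices. Add each of these paths to the branch set at which it ends.
\end{proof}

In both of the following proofs, we first contract edges of $G-S$ for as long as the hypothesis is preserved, so that Lemma~\ref{lem:link} applies. Note also that $\p(G)\geq\p(G,S)$, because $G=\torso_G(V(G))$.

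\begin{proof}[Proof of Theorem~\ref{thm:had}]
Take a model of $K_{4k}$ in $G$. Its branch sets form a bramble of order $4k$. Let $Y$ contain one vertex of each branch set. Lemma~\ref{lem:link} with $w=4k$ gives $r=2k$ disjoint $S$--$Y$ paths. Let $I$ be given by Lemma~\ref{lem:root}, let $J=V(K_{4k})\setminus I$, and use a perfect matching between $I$ and $J$. We obtain a minor $(K_{2k},T)$ with $|T|=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $r=16k^2$, $n=2kr$, and $w=f_\boxplus(n)+1$. Take a model of $\boxplus_n$ in $G$. For each row and each column, form the union of the branch sets of both. These sets form a bramble of order at least $n\geq2r$. Let $Y$ contain one vertex of each branch set. Lemma~\ref{lem:link} gives $r$ disjoint $S$--$Y$ paths, and Lemma~\ref{lem:root} gives a set $I$ of $16k^2$ vertices of the grid.

The set $I$ meets at least $4k$ rows or at least $4k$ columns, say columns. Divide the grid into $2r$ bands of $k$ consecutive rows, and let $J$ be a band that avoids $I$. At least $2k$ columns have a vertex of $I$ on the same side of $J$, say above it. These columns contain $2k$ disjoint $I$--$J$ paths ending in the top row of $J$. So $(G,S)$ has as a minor a $k\times n$ grid with $k$ annotated vertices in its top row. Contracting horizontal edges gives $(\boxplus_k,R_k)$.
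\end{proof}

The remaining cases use bounded torso treewidth only through the next lemma.

\begin{lemma}\label{lem:helly}
Let $\tw(G,S)<w$, and let $\calH$ be a family of connected sets that all meet $S$. Then either $\calH$ has $m$ disjoint members, or some set of at most $(m-1)w$ vertices meets every member.
\end{lemma}

\begin{proof}
Take $S'\supseteq S$ and a tree decomposition of $\torso_G(S')$ with bags of size at most $w$. By Observation~\ref{obs:trace}, the nodes whose bags meet a member of $\calH$ form a nonempty subtree, and intersecting members give intersecting subtrees. Apply the Helly property.
\end{proof}

In $(\boxplus_n,R_n)$, the unions of a row and a column meet $R_n$ and each other, and they cannot be hit by fewer than $n$ vertices. Lemma~\ref{lem:helly} with $m=2$ gives $\tw(\boxplus_n,R_n)\geq n-1$. Thus $\tw$ is unbounded on $\calF_{\tw}$.

\subsection{Vertex cover number}

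The number $\vc(G)$ is the least size of a set meeting all edges of $G$.

\begin{theorem}\label{thm:vc}
If $\tw(G,S)<w$ and $\vc(G,S)>(k-1)w$, then the matching with $k$ edges is an $S$-rooted minor of $G$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:helly} to the connected sets with at least two vertices in $S$. Any $k$ disjoint ones contain the required model. If a set $Z$ meets them all, then $\torso_{G-Z}(S\setminus Z)$ has no edge, so $|Z|\geq\vc(G,S)>(k-1)w$ by Observation~\ref{obs:delete}.
\end{proof}

\subsection{Treedepth}

Treedepth is $0$ for the null graph, and is the maximum over the components for a disconnected graph. For a connected graph, $\td(G)=1+\min_u\td(G-u)$. The following lemma serves this subsection and the next two.

\begin{lemma}\label{lem:split}
Let $\p\in\{\td,\pw,\td_2\}$ and $t\geq0$. Suppose that $G$ is connected, $\tw(G,S)<w$, and $\p(G,S)>t+(m-1)w$. Then $V(G)$ has a partition into $m$ connected sets $U$ with $\p[U]>t$. Each of them meets $S$.
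\end{lemma}

\begin{proof}
A set $U$ with $\p[U]>t\geq 0$ meets $S$, since otherwise it has a null torso. If $Z$ meets all connected sets $U$ with $\p[U]>t$, then $\p(G,S)\leq t+|Z|$ by Observation~\ref{obs:delete}, and so $|Z|>(m-1)w$. By Lemma~\ref{lem:helly}, there are $m$ disjoint such sets. Grow them into a partition.
\end{proof}

\begin{theorem}\label{thm:td}
If $\tw(G,S)<w$ and $\td(G,S)>(k-1)w$, then the path on $k$ vertices is an $S$-rooted minor of $G$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. We show by induction on $k$ that the first branch set can be made to contain any given vertex $v$. For $k=1$, take $V(G)$. For $k\geq2$, Lemma~\ref{lem:split} partitions $V(G)$ into connected sets $R\ni v$ and $U$, where $R$ meets $S$ and $\td[U]>(k-2)w$. Use $R$ as the first branch set, and apply induction in $G[U]$ at a neighbor of $R$.
\end{proof}

\subsection{Pathwidth}

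A \emph{path decomposition} is a tree decomposition whose tree is a path, and $\pw(G)$ is the least width of one.

\begin{theorem}\label{thm:pw}
If $\tw(G,S)<w$ and $\pw(G,S)>2(k-1)w(w+2)$, then the complete binary tree with $k$ levels is an $S$-rooted minor of $G$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. We show by induction on $k$ that the branch set of the top vertex can be made to contain any given vertex $v$. For $k=1$, take $V(G)$. For $k\geq2$, put $t=2(k-2)w(w+2)$, and call a connected set $U$ \emph{heavy} if $\pw[U]>t$. Grow a largest family of disjoint heavy sets into a partition of $V(G)$, and let $Q$ be the quotient.

Suppose that two parts $U_1$ and $U_2$ are at the same distance in $Q$ from the part containing $v$. The union $R$ of the parts at smaller distance is connected, contains $v$, meets $S$, and has neighbors in both $U_1$ and $U_2$. Use $R$ for the top vertex, and apply induction in each $G[U_i]$ at a neighbor of $R$.

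Otherwise $Q$ is a path, and we derive a contradiction. Group the parts along $Q$ into \emph{windows} $W_1,\dots,W_q$. Each window is the union of $w+1$ consecutive parts, except that $W_q$ may have fewer. For $j<q$, call a path in $G[W_j]$ \emph{crossing} if it meets every part of $W_j$. The unions of a crossing path and a part of $W_j$ are connected, meet $S$, and pairwise intersect. By Lemma~\ref{lem:helly}, a set $Z_j\subseteq W_j$ of at most $w$ vertices meets them all. It misses one of the $w+1$ parts, so it meets every crossing path. Put $Z_q=Z_{q+1}=\emptyset$ and $Z=\bigcup_jZ_j$.

Every path from a window before $W_j$ to a window after $W_j$ has an internal vertex in $Z_j$. This has two consequences. First, each component $C$ of $G-Z$ meets at most two windows, and hence at most $2w+2$ parts. By the maximality of our family, $C$ does not contain $2w+3$ disjoint heavy sets. So $\pw[C]\leq t+(2w+2)w$ by Lemma~\ref{lem:split}; let $S_C\supseteq S\cap C$ attain $\pw[C]$. Second, every clique of $\torso_G(Z)$ lies in some $Z_j\cup Z_{j+1}$. We can thus assign each $C$ to an index $j$ with $N(C)\subseteq Z_j\cup Z_{j+1}$.

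For $j=1,\dots,q$ in turn, list the bag $Z_j\cup Z_{j+1}$. After it, list an optimal path decomposition of $\torso_{G[C]}(S_C)$ for each $C$ assigned to $j$, adding $Z_j\cup Z_{j+1}$ to all its bags. The result is a path decomposition of $\torso_G(Z\cup\bigcup_CS_C)$. Its width is at most $t+(2w+2)w+2w=2(k-1)w(w+2)$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{$2$}{2}-treedepth}

A \emph{block} is a maximal connected subgraph without a cutvertex. The $2$-treedepth is $0$ for the null graph, and is the maximum over the blocks for a graph with several blocks. For a graph with one block, $\td_2(G)=1+\min_u\td_2(G-u)$.\footnote{Minor-monotonicity follows by induction: every block of a minor of $G$ is a minor of a block of $G$, and if a nonnull graph $H$ is a minor of $G$ and $u\in V(G)$, then some $H-x$ is a minor of $G-u$. The inequality $\td_2(G)\leq1+\td_2(G-u)$ then follows block by block.}

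This parameter is unbounded on $\calF_{\td_2}$. Indeed, $L_{2k}$ is $2$-connected, so each of its nonnull torsos is a single block by Observation~\ref{obs:trace}. Hence, for some vertex $u$,
\[
\td_2(L_{2k},T_{2k})\geq1+\td_2(L_{2k}-u,T_{2k}\setminus\{u\})\geq1+\td_2(L_k,T_k),
\]
where the last step holds because one half of the ladder avoids $u$.

\begin{theorem}\label{thm:td2}
If $k\geq2$, $\tw(G,S)<w$, and $\td_2(G,S)>4(k-1)^2w+2$, then $(L_k,T_k)$ is a minor of $(G,S)$.
\end{theorem}

Let $B$ be a block of a connected graph $G$. For $v\in V(B)$, let $D_v$ be the component of $G-E(B)$ containing $v$. These sets partition $V(G)$. Contracting them gives a minor $(B,S_B)$ of $(G,S)$, where $S_B=\{v\in V(B)\mid D_v\cap S\neq\emptyset\}$.

\begin{lemma}\label{lem:block}
If $G$ is connected, then some block $B$ satisfies $\td_2(B,S_B)\geq\td_2(G,S)$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. If $G$ is not a block, write it as the union of two smaller connected graphs $G_1$ and $G_2$ that share a single vertex $v$. Obtain $(G_i,S_i)$ by contracting $G_{3-i}$ onto $v$, and let $S_i'\supseteq S_i$ attain $\td_2(G_i,S_i)$. If $S\subseteq V(G_i)$ for some $i$, then $S\subseteq S_i'$ and $\torso_G(S_i')=\torso_{G_i}(S_i')$. Otherwise $v\in S_1\cap S_2$, and $\torso_G(S_1'\cup S_2')$ consists of the two torsos glued at $v$. In both cases $\td_2(G,S)\leq\td_2(G_i,S_i)$ for some $i$. Apply induction to $(G_i,S_i)$, noting that a block $B$ of $G_i$ has $(S_i)_B=S_B$.
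\end{proof}

\begin{lemma}\label{lem:forward}
Let $G$ be $2$-connected, and let $V_1,\dots,V_m$, with $m\geq2$, be a partition of $V(G)$ into connected sets whose quotient is the path $V_1\cdots V_m$. Let $X\subseteq V_1$ and $Y\subseteq V_m$ have at least two vertices each. Then there are two disjoint $X$--$Y$ paths, each of which meets every $V_i$ in a subpath.
\end{lemma}

\begin{proof}
Direct the edges between $V_i$ and $V_{i+1}$ towards $V_{i+1}$, and allow both directions on the edges inside a part. By Menger's theorem for digraphs, it suffices to find a directed $X$--$Y$ path avoiding any given vertex $z$, say $z\in V_i$. The connected graph $G-z$ has an $X$--$Y$ path. This path has a subpath from $V_{i-1}$ (from $X$, if $i=1$) to $V_{i+1}$ (to $Y$, if $i=m$) with all other vertices in $V_i$. The subpath is directed. Since the remaining parts are connected and avoid $z$, it extends through them to a directed path from $X$ to $Y$.
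\end{proof}

An \emph{$S$-ladder of length $d$} is a model of $L_d$ in which every column has a branch set meeting $S$. It \emph{starts at} $u_1,u_2$ if the two branch sets of its first column contain $u_1$ and $u_2$, respectively.

\begin{lemma}\label{lem:ladder}
Let $m\geq2$. Suppose that $G$ is $2$-connected, has no $S$-ladder of length $m$, and satisfies $\tw(G,S)<w$ and $\td_2(G,S)>(d-1)(m-1)w+2$. Then any two distinct vertices $u_1,u_2$ are the start of an $S$-ladder of length $d$.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$, grow $\{u_1\}$ and $\{u_2\}$ into a partition of $V(G)$. For $d\geq2$, put $t=(d-2)(m-1)w+2$. Lemma~\ref{lem:split} partitions $V(G)$ into $m$ connected parts $U$ with $\td_2[U]>t$. Each part meets $S$ and has at least three vertices. Let $Q$ be the quotient.

Suppose that $Q$ is a path. Apply Lemma~\ref{lem:forward} with $X$ and $Y$ its two end parts. Inside each part, grow the two subpaths into a partition of that part into two connected sets. These two sets are adjacent, and one of them meets $S$. Together, the $2m$ sets form an $S$-ladder of length $m$, a contradiction.

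So $Q$ is not a path, and a shortest path in $Q$ between the parts containing $u_1$ and $u_2$ misses some part. Let $U$ be a part farthest from this path in $Q$. Then $R=V(G)\setminus U$ is connected, contains $u_1$ and $u_2$, and meets $S$. Lemma~\ref{lem:block}, applied to $(G[U],S\cap U)$, gives a block $B$ and a partition $(D_v\mid v\in V(B))$ of $U$ with $\td_2(B,S_B)>t$. In particular, $B$ has at least three vertices and is $2$-connected.

Apply Lemma~\ref{lem:forward} to the partition $R,U$, with $X=\{u_1,u_2\}$ and $Y=V(B)$. Let $P_i$ be the resulting path from $u_i$, and let $v_i$ be its end in $B$. The subpath of $P_i$ in $U$ uses no edge of $B$, so it lies in $D_{v_i}$. Grow the subpaths of $P_1$ and $P_2$ in $R$ into a partition $R_1,R_2$ of $R$. Then $R_1$ and $R_2$ are adjacent, one of them meets $S$, and $R_i$ is adjacent to $D_{v_i}$.

As $(B,S_B)$ is a minor of $(G,S)$, induction applies to it and gives an $S_B$-ladder of length $d-1$ starting at $v_1,v_2$. Replace every vertex $v$ in its branch sets by $D_v$, and add $R_1,R_2$ as a new first column.
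\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:td2}]
By Observation~\ref{obs:delete} and Lemma~\ref{lem:block}, we may assume that $G$ is $2$-connected. Lemma~\ref{lem:ladder} with $d=m=2k-1$ shows that $G$ has an $S$-ladder of length $2k-1$. In one of its rows, at least $k$ branch sets meet $S$. Contracting horizontal edges gives $(L_k,T_k)$.
\end{proof}

For $k\geq2$, the ladder $(L_k,T_k)$ is a minor of $(\boxplus_k,R_k)$. So Theorems~\ref{thm:tw} and~\ref{thm:td2} show that excluding it bounds the torso $2$-treedepth by $4(k-1)^2(f_\boxplus(32k^3)+1)+2$, which is polynomial in $k$.

\subsection{Feedback vertex number}

The number $\fv(G)$ is the least size of a set meeting all cycles of $G$.

\begin{lemma}\label{lem:forest}
If $K_3$ is not an $S$-rooted minor of $G$, then $\fv(G,S)=0$.
\end{lemma}

\begin{proof}
Suppose that $\torso_G(S')$ has a cycle for every $S'\supseteq S$. Then $\td_2(G,S)\geq\td_2(K_3)=3$. By Observation~\ref{obs:delete} and Lemma~\ref{lem:block}, some block gives a minor $(B,S_B)$ with $\td_2(B,S_B)\geq3$. Thus $B$ is $2$-connected and $S_B$ contains three distinct vertices $a,b,c$.

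Take a cycle of $B$ through $a$ and $b$. If it misses $c$, take two paths from $c$ to the cycle that share only $c$. If they end at $a$ and $b$, then $B$ has a cycle through $a$, $b$, and $c$. Otherwise, contract one whose end is neither $a$ nor $b$. In every case we obtain a cycle with three annotated vertices, and hence an $S$-rooted model of $K_3$ in $G$.
\end{proof}

\begin{theorem}\label{thm:fv}
If $\tw(G,S)<w$ and $\fv(G,S)>(k-1)w$, then the disjoint union of $k$ triangles is an $S$-rooted minor of $G$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:helly} to the connected sets that contain an $S$-rooted model of $K_3$. Any $k$ disjoint ones give the required model. If a set $Z$ meets them all, then $|Z|\geq\fv(G,S)>(k-1)w$ by Lemma~\ref{lem:forest} and Observation~\ref{obs:delete}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Each parameter $\p$ is unbounded on $\calF_\p$. We have seen this for $\tw$ and $\td_2$. In the other five cases it is the classical statement, because $\p(H,V(H))=\p(H)$. So a class on which $\p$ is bounded omits a member of $\calF_\p$.

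Conversely, let $(H,T)\in\calF_\p\setminus\calC$. No member of $\calC$ has $(H,T)$ as a minor. If $\p=\had$, then Theorem~\ref{thm:had} gives the bound.

In the other six cases $(H,T)\in\calF_{\tw}$, since matchings, forests, ladders, and disjoint unions of triangles are outerplanar. Hence $(H,T)$ is a minor of some $(\boxplus_k,R_k)$, by the usual drawing argument. Namely, draw $H$ inside a square, and join the vertices of $T$ to the top side by disjoint arcs through the outer face. Replace the vertices by small boxes, and the edges and arcs by disjoint polygonal lines, using only horizontal and vertical segments and rational coordinates. This picture lies on a sufficiently fine grid, where it gives the required model.

Theorem~\ref{thm:tw} now gives a positive integer $w$ with $\tw(G,S)<w$ for all $(G,S)\in\calC$. This settles $\p=\tw$. The remaining five cases follow from Theorems~\ref{thm:vc}, \ref{thm:td}, \ref{thm:pw}, \ref{thm:td2}, and~\ref{thm:fv}, with $k$ large enough. For pathwidth, we use that every forest is a minor of a complete binary tree.\qed

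\section{Open problems}

Ordinary graphs with no $L_k$ minor have $2$-treedepth $\mathcal O(k^3)$, and the proof in~\cite{HJMSW} does not use the Grid Minor Theorem. Our polynomial has a much larger degree, most of which comes from Theorem~\ref{thm:tw}.

\begin{problem}
Is $\td_2(G,S)=\mathcal O(k^3)$ whenever $(L_k,T_k)$ is not a minor of $(G,S)$?
\end{problem}

By Theorem~\ref{thm:td2}, it would suffice to show that such annotated graphs have torso treewidth $\mathcal O(k)$.

\end{document}
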